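# Optimal Ranking and Selection with Metric Comparison Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that a committee must rank $n$ applicants, and that two applicants are more expensive to compare when their backgrounds are further apart. How much must it spend, relative to the cheapest comparisons that would justify its answer? For costs forming a metric, Gupta and Kumar (2005) obtained competitive ratios of $O(\log^2 n)$ for sorting and $O(\log n)$ for finding the best applicant. We show that the optimal ratios are $\Theta(\log n)$ and $\Theta(1)$. The sorting algorithm is randomized and runs online when applicants arrive in random order. The selection algorithm is deterministic.

## 1 Introduction

Sorting and selection are usually analyzed as if all comparisons had the same price. In the *priced information* model of Charikar et al. [5], each pair has its own known cost, and an algorithm competes with the cheapest set of comparisons proving its answer. With arbitrary costs, even finding the maximum has competitive ratio $\Omega(n)$ [5, 10].

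In applications, the cost often measures how different two candidates are, or how far apart they are stored. Gupta and Kumar [11] therefore studied costs satisfying the triangle inequality. They gave an $O(\log^2 n)$-competitive sorting algorithm, against a lower bound of $\Omega(\log n)$. For the maximum, they achieved $O(\log n)$ in general metrics and $O(1)$ in constant dimension. To our knowledge, both gaps for general metrics have remained open.

Our starting point is the work of Benomar, Chzhen, Schreuder and Perchet [2] on the secretary problem with free comparisons inside groups and costly comparisons across groups. Their algorithms use the free comparisons as a filter: only a candidate who leads their own group is worth a paid comparison, and in random order the $t$-th arrival does so with probability $O(1/t)$. A metric has no prescribed groups, but it has cheaper and costlier comparisons at every scale. We build groups at each scale and apply the filter repeatedly.

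### 1.1 Contributions

We close both gaps with polynomial-time algorithms that work in every metric.

| Problem | Previous ratio [11] | This paper | Lower bound |
|---|---|---|---|
| Sorting | $O(\log^2 n)$ | $O(\log n)$ | $\Omega(\log n)$ |
| Best candidate | $O(\log n)$ | $O(1)$ | $1$ |

Section 3 presents an insertion algorithm that compares a newcomer with distant candidates only when nearer ones leave its rank undetermined. In random order, its cost is $O(\log n)$ times the optimum, both in expectation and with high probability. It knows the exact ranking after every arrival and needs no information about future candidates.

Section 4 turns to the best candidate, for which the cheapest proof can cost much less. We give a deterministic algorithm that merges groups and pays only for comparisons between their leaders. Its ratio is an absolute constant. We have not optimized the constants in either result.

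### 1.2 Related work

**Priced comparisons.** Logarithmic ratios for sorting are known when the cost is the sum or product of the sizes of two items [10]. Kuszmaul and Narayanan [14] review these results and the $O(\log^2 n)$ bound for metrics. Without the triangle inequality, sublinear polynomial ratios are known for a bounded number of distinct prices [9, 13].

**Forbidden comparisons.** Costs in $\{1,\infty\}$ define generalized sorting. After a sequence of improvements, including [12, 14, 1], Daliri and Mackey [7] obtained the optimal $O(n\log n)$ comparisons. All permitted comparisons have the same price in that problem, whereas a metric can involve many scales.

**Selection with groups.** Correa et al. [6] studied online selection when only candidates from the same group can be compared. Benomar et al. [2] added a budget for comparisons across groups. These works maximize the success probability of an irrevocable choice. We require an exact answer and minimize its cost.

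**Techniques.** Besides the filter of [2], we use doubling search [3], backward analysis [15], and a counting bound familiar from list merging [4]. Telescoping the logarithmic growth of balls across scales is an idea of Fakcharoenphol, Rao and Talwar [8]. We apply it to length along the unknown sorted path, and only in the analysis.

## 2 Formal problem

A set $V$ of $n\ge2$ candidates has an unknown order $x_1\prec\dots\prec x_n$, where $x_n$ is the best. Comparing $x$ and $y$ reveals their order at a known cost $d(x,y)\ge0$. The function $d$ is symmetric, vanishes on the diagonal, and satisfies the triangle inequality. Distinct candidates may be at distance zero. We consider two tasks.

1. **Sorting.** A proof of the order must compare each consecutive pair, since otherwise that pair could be exchanged. The cheapest proof therefore costs
$$H=\sum_{i=1}^{n-1}d(x_i,x_{i+1}).$$

2. **Finding the best candidate.** Every other candidate must lose a comparison, and this suffices. The cheapest proof therefore costs
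$$W=\sum_{v\ne x_n}r(v),\qquad\text{where } r(v)=\min_{u\succ v}d(u,v)\ \text{ and }\ r(x_n)=\infty.$$

Algorithms must always answer correctly. An algorithm is *$c$-competitive* if, for every metric and every order, its expected cost is at most $c$ times the cost of the cheapest proof.

### 2.1 Additional notation

We write $\log$ for the logarithm in base two, and $B(v,\rho)$ for the closed ball of radius $\rho$ around $v$. For $S\subseteq V$, let $\operatorname{len}(S)$ be the sum of the distances between consecutive members of $S$ in the order $\prec$. By the triangle inequality, $\operatorname{len}$ is monotone under inclusion. In particular, every distance is at most $H$.

Given an arrival order $v_1,\dots,v_n$, let $S_t=\{v_1,\dots,v_t\}$. The *neighbors* of $v_t$ are its predecessor and successor in $S_t$, when they exist. Let $b_t$ be the largest distance from $v_t$ to a neighbor, with $b_1=0$.

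**Remark 2.1.** The pairwise comparison model of [2] is the case where $d$ equals zero inside groups and one across groups.

## 3 Nearest-first algorithm for sorting

The algorithm keeps $S_{t-1}$ sorted and inserts $v_t$. During the insertion, let $U$ be the set of members of $S_{t-1}$ whose order relative to $v_t$ does not yet follow from the comparisons made. The set $U\cup\{v_t\}$ is always an interval of $S_t$.

Each stage resolves the members of $U$ nearest to $v_t$. It divides them into groups that are close along the current sorted list, and first searches among the endpoints of these groups.

**Algorithm 1: Nearest-first insertion of $v_t$**

1. Compare $v_t$ with every member of $S_{t-1}$ at distance zero.
2. While $U\neq\emptyset$:
   - Let $\rho$ be the smallest number $2^j$, $j\in\mathbb Z$, for which $Y=U\cap B(v_t,\rho)$ is nonempty.
   - Write $Y=\{y_1\prec\dots\prec y_p\}$. Divide it into groups by cutting between $y_i$ and $y_{i+1}$ whenever
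   $$\operatorname{len}(\{x\in S_{t-1}:y_i\preceq x\preceq y_{i+1}\})\ge\rho/16.$$
   - Let $Z$ consist of the best and worst member of each group. Locate $v_t$ in $Z$ by doubling search from both ends (Lemma A.1).
   - If $v_t$ lies between the endpoints of one group, locate it in that group by binary search.

We call an iteration of the loop *stage $(t,\rho)$*, and say that it *splits a group* if the final binary search is needed. A stage resolves all of $Y$, so the radii strictly increase and the insertion ends correctly.

At the start of a stage, the choice of $\rho$ gives
$$d(v_t,u)>\rho/2\qquad\text{for all }u\in U.\tag{1}$$
Since a nonempty $U$ contains a neighbor of $v_t$, it follows that
$$\rho<2b_t\le2H,\qquad\qquad \sum_{\rho:\ (t,\rho)\text{ is a stage}}\rho\le4b_t.\tag{2}$$

Let $\kappa_{t,\rho}$ be the smaller of the numbers of members of $Z$ below and above $v_t$. By Lemma A.1, the stage costs at most
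$$\rho\Big(5+\lceil\log n\rceil\,\mathbf 1\{\text{it splits a group}\}+3\log(1+\kappa_{t,\rho})\Big).\tag{3}$$
The next three lemmas control these three terms.

**Lemma 3.1.** *For a uniformly random arrival order, $\mathbf E\sum_t b_t\le2H\ln n$. Moreover, for every $c>0$,*
$$\mathbf P\Big(\sum_t b_t>(4+c)H\ln n\Big)\le n^{-c}.$$

This is the metric counterpart of the rarity of new group leaders. A costly link in the sorted list involves the latest arrival with probability only $2/t$.

**Lemma 3.2.** *For every arrival order, the radii of the stages that split a group sum to at most $3H$.*

A split places $v_t$ between two candidates that are close to each other and far from $v_t$. It therefore lengthens the sorted path by almost $\rho$.

**Lemma 3.3.** *For every arrival order,*
$$\sum_{\text{stages }(t,\rho)}\rho\log(1+\kappa_{t,\rho})\le8\sum_t b_t+354H(\log n+5).$$

This is the main estimate. Charging a full binary search at each scale would give $O(H\log^2 n)$. However, comparisons within distance $\rho/2$ have already narrowed the search. On average, the remaining number of comparisons is governed by the logarithm of a ratio: the length of the sorted path in a large ball, divided by its length in a small ball. These logarithms telescope across scales.

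**Theorem 3.4.** *In every metric, Algorithm 1 sorts candidates arriving in uniformly random order at expected cost $O(H\log n)$. For every $c>0$, its cost is $O((1+c)H\log n)$ with probability at least $1-n^{-c}$.*

When all candidates are available at the outset, the algorithm draws the arrival order itself. The usual lower bound for unit costs then shows that the theorem is tight.

**Corollary 3.4.1.** *The optimal randomized competitive ratio for sorting with metric costs is $\Theta(\log n)$.*

**Adversarial arrivals.** Random order is needed if the ranking must be known after every arrival. Let the best candidate arrive first, at distance one from all the others. Let the others be at distance zero from each other and arrive in increasing order. Each must be compared with the first candidate, so the cost is at least $n-1$, although $H=1$.

## 4 The case of the best candidate

The cheapest proof pays $r(v)$ to eliminate $v$. To compete with it, we test each unbeaten candidate against balls of increasing radius. A ball may contain many candidates, so these tests must reuse earlier comparisons.

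We maintain a partition of $V$ into groups. The best member of each group is known and is called its *leader*. A group and its leader are either *open* or *closed*. A closed group stores a *witness*, which is a candidate known to be better than its leader. The witness lies in another group, whose leader is strictly better. Following witnesses therefore never produces a cycle.

**Algorithm 2: Selection by merging groups**

Start with the classes of candidates at distance zero, find their leaders for free, and declare them open. If there are several classes, let $R$ be the smallest positive distance. While at least two groups are open, perform the following round.

1. While two open leaders are within distance $5R$, compare them. Close the loser's group, with the winner as its witness.
2. For each remaining open leader $v$:
   - Let $\mathcal N$ be the collection of groups meeting $B(v,R)$. Whenever a group in $\mathcal N$ has its witness in $B(v,2R)$, add the group containing that witness.
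   - Call a group of $\mathcal N$ *terminal* if it is open or its witness is outside $B(v,2R)$. Find the best of the $T$ terminal leaders using $T-1$ comparisons.
   - Merge all groups of $\mathcal N$. The new group inherits the winning group's leader, status and witness, if any.
3. Replace $R$ by $6R$.

Return the only open leader.

Only terminal leaders need to be compared, because every other group of $\mathcal N$ leads through witnesses to a terminal group with a better leader.

**Lemma 4.1.** *Algorithm 2 returns $x_n$. At the start of a round, every group has diameter at most $R$, and every open leader $v$ satisfies $r(v)>R/6$. When $v$ is processed in step 2, all groups of $\mathcal N$ lie in $B(v,3R)$, and only the group of $v$ is open.*

The number $T$ can be large. However, each closed terminal group ends a separate path of witnesses from $B(v,R)$ to the outside of $B(v,2R)$. The merge removes the paths of the losers, and their lengths pay for the comparisons.

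**Theorem 4.2.** *In every metric, Algorithm 2 finds the best candidate at cost at most $605\,W$.*

## 5 Conclusion and future work

Metric costs admit the same competitive ratios as unit costs, up to constant factors, both for sorting and for finding the best candidate. In each case, cheap comparisons reduce a group to one or two representatives before more expensive comparisons are made.

Our sorting algorithm uses randomness only through Lemma 3.1, and we do not know whether a deterministic offline algorithm achieves $O(\log n)$. We also leave open the optimal ratio for selecting a candidate of arbitrary rank, such as the median.

## A Preliminaries

We need two standard facts, whose proofs we include.

**Lemma A.1.** *Let $Z$ be a sorted list and let $v\notin Z$. Let $\kappa$ be the smaller of the numbers of members of $Z$ below and above $v$. Without knowing $\kappa$, one can locate $v$ using at most $5+3\log(1+\kappa)$ comparisons.*

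*Proof.* For $j=0,1,\dots$, compare $v$ with the $2^j$-th member from each end. Stop when one side of $v$ is found to contain fewer than $2^j$ members, which requires no comparison if $2^j>|Z|$. This happens at $j=\lceil\log(1+\kappa)\rceil$. At most $2^j$ positions remain, so $j$ further comparisons suffice. The total is at most $3j+2$. ∎

**Lemma A.2.** *Let $p_1,\dots,p_m$ be distinct members of $\{1,\dots,M\}$. Set $\delta_1=M$ and $\delta_i=\min_{j<i}|p_i-p_j|$ for $i>1$. Then*
$$\sum_{i=1}^m\log\delta_i\le m\log(2eM/m).$$

*Proof.* Let $\delta_{(k)}$ be the $k$-th largest of the $\delta_i$. The points giving the $k$ largest values are pairwise at distance at least $\delta_{(k)}$, as one sees by considering the later point of each pair. Hence $(k-1)\delta_{(k)}\le M$. Together with $\delta_{(1)}=M$, this gives $\delta_{(k)}\le2M/k$ for all $k$. Multiply these inequalities and use $m!\ge(m/e)^m$. ∎

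## B Nearest-first algorithm for sorting

If $H=0$, all comparisons are free and there are no stages. We therefore assume $H>0$.

### B.1 Proof of Lemma 3.1

Fix $t\ge2$ and condition on $v_{t+1},\dots,v_n$. This determines $S_t$ and $b_{t+1},\dots,b_n$, while $v_t$ is uniform in $S_t$. Each consecutive pair of $S_t$ contains $v_t$ with probability $2/t$, so
$$\mathbf E[b_t\mid v_{t+1},\dots,v_n]\le\frac{2\operatorname{len}(S_t)}t\le\frac{2H}t.$$
Summing over $t\ge2$ proves the first claim.

Since $b_t\le H$ and $e^z\le1+2z$ on $[0,1]$, we also have
$$\mathbf E[e^{b_t/H}\mid v_{t+1},\dots,v_n]\le1+4/t\le e^{4/t}.$$
Applying this successively for $t=2,\dots,n$ gives $\mathbf E\exp(\sum_t b_t/H)\le n^4$. Markov's inequality proves the second claim. ∎

### B.2 Proof of Lemma 3.2

Let $\Delta_t=\operatorname{len}(S_t)-\operatorname{len}(S_{t-1})$. These numbers are nonnegative and sum to $H$.

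Suppose that stage $(t,\rho)$ splits a group. Then $y_i\prec v_t\prec y_{i+1}$ for two consecutive members of that group. The neighbors $p\prec q$ of $v_t$ satisfy $y_i\preceq p\prec q\preceq y_{i+1}$, so $d(p,q)<\rho/16$. Both neighbors belong to $U$ at the start of the stage, because $U\cup\{v_t\}$ is an interval. By (1),
$$\Delta_t=d(p,v_t)+d(v_t,q)-d(p,q)>15\rho/16.$$
For fixed $t$, the radii are distinct powers of two. Those of the splitting stages therefore sum to at most $\frac{32}{15}\Delta_t\le3\Delta_t$. Summing over $t$ completes the proof. ∎

### B.3 Proof of Lemma 3.3

**The sorted path.** The map $x\mapsto(d(x,y))_{y\in V}$ into $\ell_\infty^n$ preserves distances. We regard candidates as points of this space, and take balls in it.

Define the *position* of $x_i$ by $s(x_i)=\sum_{j<i}d(x_j,x_{j+1})$. Let $\gamma:[0,2H]\to\ell_\infty^n$ traverse the polygonal path $x_1,\dots,x_n$ at unit speed, and then stay at $x_n$. Thus $\gamma$ is 1-Lipschitz and $\gamma(s(x))=x$.

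Let $\mu$ be the image under $\gamma$ of Lebesgue measure. Its total mass is $2H$, and
$$\mu(B(\gamma(z),a))\ge a\qquad\text{for }z\in[0,2H]\text{ and }0<a\le H.\tag{4}$$

**Reduction to first arrivals.** Fix a power of two $\rho<2H$. Divide $[0,\infty)$ into half-open *segments* of length $\rho/16$, and assign each candidate to the segment containing its position. Every occupied segment lies in $[0,2H]$. Call the first candidate to arrive in a segment its *pioneer*. There are at most $32H/\rho$ pioneers.

Consider a stage $(t,\rho)$. By monotonicity of $\operatorname{len}$, the positions of members of different groups differ by at least $\rho/16$. Hence each segment contains at most two members of $Z$.

Suppose that $w\in S_{t-1}$ satisfies $d(v_t,w)\le\rho/2$. By (1), $w\notin U$. Since $U\cup\{v_t\}$ is an interval, all members of $Z$ on the same side of $v_t$ as $w$ lie between $w$ and $v_t$. Therefore
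$$\kappa_{t,\rho}\le\big|\{y\in Z:\ y\text{ lies between }w\text{ and }v_t\}\big|.\tag{5}$$

If $v_t$ is not a pioneer, take $w$ to be the pioneer of its segment. Then (5) gives $\kappa_{t,\rho}\le2$. By (2), all such stages, over all radii, contribute at most $8\sum_t b_t$ to the sum in the lemma.

It remains to bound
$$C_\rho=\rho\sum_{t:\ v_t\text{ is a pioneer}}\log(1+\kappa_{t,\rho}),$$
where $\kappa_{t,\rho}=0$ if the stage does not occur.

**Partitioning the pioneers.** Among the unassigned pioneers, choose $c$ maximizing $\mu(B(c,\rho/8))$. Form a *cell* $A$ from all unassigned pioneers within distance $\rho/4$ of $c$, and repeat. Write $c_A$ for the center of $A$, and set
$$m_A=|A|,\qquad \mu_A=\mu(B(c_A,\rho/8)).$$
Each cell has diameter at most $\rho/2$. Distinct centers are more than $\rho/4$ apart, so their balls of radius $\rho/8$ are disjoint. This and the choice of the centers give
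$$\sum_A\mu_A\le2H,\qquad\qquad \mu(B(v,\rho/8))\le\mu_A\quad\text{for }v\in A.\tag{6}$$

Fix a cell $A$. List in order the segments containing a candidate within distance $5\rho/4$ of $c_A$, and number them $1,\dots,M_A$. The members of $A$ occupy distinct segments in this list. For each $v_t\in A$, the list also includes every segment containing a member of the set $Z$ of stage $(t,\rho)$.

Apply Lemma A.2 to the segment numbers of the members of $A$, taken in arrival order. If $v_t$ receives the value $\delta$, then (5) gives $\kappa_{t,\rho}\le2(\delta+1)$. This also holds for the first member of $A$, since $|Z|\le2M_A$. Thus $1+\kappa_{t,\rho}\le5\delta$. As $10e<2^5$, we obtain
$$\sum_{v_t\in A}\log(1+\kappa_{t,\rho})\le m_A\Big(5+\log\frac{M_A}{m_A}\Big).\tag{7}$$

**Comparison with the growth of balls.** Define
$$g_\rho(z)=\log\frac{\mu(B(\gamma(z),2\rho))}{\mu(B(\gamma(z),\rho/16))}\ge0.$$
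Let $v\in A$, and let $z$ be any point of its segment. Then $\gamma(z)$ is within $\rho/16$ of $v$, and within $5\rho/16$ of $c_A$. The image of each of the $M_A$ listed segments lies in $B(c_A,21\rho/16)$, and hence in $B(\gamma(z),2\rho)$. Also, $B(\gamma(z),\rho/16)\subseteq B(v,\rho/8)$. Using (6), we get
$$\frac{\rho M_A}{16}\le\mu(B(\gamma(z),2\rho)),\qquad\qquad\mu(B(\gamma(z),\rho/16))\le\mu_A.$$
Since $\log a\le a$ for $a>0$, it follows that
$$\log\frac{M_A}{m_A}\le g_\rho(z)+\log\frac{16\mu_A}{\rho m_A}\le g_\rho(z)+\frac{16\mu_A}{\rho m_A}.$$

Average this inequality over the segment of $v$, and sum over all pioneers. Their segments are disjoint, so (6) yields
$$\sum_A m_A\log\frac{M_A}{m_A}\le\frac{16}\rho\int_0^{2H}g_\rho(z)\,dz+\frac{32H}\rho.$$
Combining this with (7) and $\sum_A m_A\le32H/\rho$ gives
$$C_\rho\le192H+16\int_0^{2H}g_\rho(z)\,dz.\tag{8}$$

**Summing over the radii.** There are at most $\log n+2$ powers of two in $[H/n,2H)$. The two radii defining $g_\rho$ differ by a factor $2^5$, so the sum of $g_\rho(z)$ over these powers consists of five telescoping sums. By (4),
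$$\sum_{H/n\le\rho<2H}g_\rho(z)\le5\log\frac{2H}{H/(16n)}=5(\log n+5).$$
Hence (8) gives
$$\sum_{H/n\le\rho<2H}C_\rho\le192H(\log n+2)+160H(\log n+5).$$
For the smaller radii, $C_\rho\le\rho\,n\log n$, so their total is at most $2H\log n$. By (2), no larger radii occur. Altogether, $\sum_\rho C_\rho\le354H(\log n+5)$. ∎

### B.4 Proof of Theorem 3.4

Sum (3) over all stages. By (2) and Lemmas 3.2 and 3.3, the cost for any arrival order is at most
$$44\sum_t b_t+3H\lceil\log n\rceil+1062H(\log n+5).$$
Both claims now follow from Lemma 3.1. ∎

### B.5 Proof of Corollary 3.4.1

Theorem 3.4 gives the upper bound. For the lower bound, let all distinct candidates be at distance one, so that $H=n-1$. On a uniformly random hidden order, every correct deterministic algorithm makes at least $\log(n!)$ comparisons in expectation. Averaging over the random bits extends this to randomized algorithms. Some order therefore forces a ratio of at least $\log(n!)/(n-1)=\Omega(\log n)$. ∎

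## C Selection of the best candidate

### C.1 Proof of Lemma 4.1

From any group of $\mathcal N$, following witnesses leads to a terminal group, and the leader improves at each step. The best terminal leader is therefore the best member of the merged group. An inherited witness is still better than this leader. Thus leaders and witnesses remain valid. In particular, $x_n$ is always an open leader.

We prove the remaining claims by induction on the rounds. Initially, groups have diameter zero, and every leader $v$ has $r(v)\ge R$.

After step 1 of a round, the open leaders are pairwise more than $5R$ apart. Process them in turn, and assume that each earlier merge of this round, made for some leader $v'$, lies in $B(v',3R)$. Such a merged group cannot meet $B(v,2R)$ for the current leader $v$. Every group of $\mathcal N$ meets $B(v,2R)$, so it is unchanged since the start of the round and has diameter at most $R$. It therefore lies in $B(v,3R)$, a ball containing no open leader other than $v$.

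The merged group has diameter at most $6R$. If it stays open, then $v$ is its leader. Since the group contains every candidate in $B(v,R)$, we then have $r(v)>R$. These are the required properties for the next round.

Finally, once $5R$ is at least the diameter of $V$, step 1 leaves one open leader. The algorithm thus terminates and returns $x_n$. ∎

### C.2 Proof of Theorem 4.2

For a closed group $G$, let $\ell(G)$ be the distance from its leader to its witness. For an open group, let $\ell(G)=0$. Define
$$w(G)=\operatorname{diam}(G)+\ell(G),\qquad\qquad\Phi=\sum_G w(G).$$
Initially $\Phi=0$, and $\Phi$ is never negative. The total cost is therefore at most the total amortized cost, where an operation's amortized cost is its actual cost plus six times the change in $\Phi$.

**Step 1.** A comparison costs at most $5R$ and increases $\Phi$ by at most $5R$. Its amortized cost is at most $35R$, which we charge to the loser.

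**Step 2.** Consider the merge for $v$. By Lemma 4.1, its comparisons cost at most $6R(T-1)$.

For each closed terminal group, choose a sequence $G_0,\dots,G_k$ in $\mathcal N$ ending at that group, such that $G_0$ contains a candidate $a\in B(v,R)$ and, for $i<k$, the witness of $G_i$ lies in $G_{i+1}\cap B(v,2R)$. Such a sequence exists by the construction of $\mathcal N$. The witness $q$ of $G_k$ is outside $B(v,2R)$, so
$$\sum_{i=0}^k w(G_i)\ge d(a,q)>R.$$
Each group of $\mathcal N$ leads to a unique first terminal group. The sequences for different terminal groups are therefore disjoint, and those of the losers do not contain the winning group.

At least $T-2$ losing terminal groups are closed. The merge removes the weight of their sequences. The new group has diameter at most $6R$ and inherits only the winner's term $\ell$, which was already counted in $\Phi$. Hence $\Phi$ increases by at most $6R-(T-2)R$. The amortized cost is at most
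$$6R(T-1)+6\big(6R-(T-2)R\big)=42R,$$
which we charge to $v$.

**Total cost.** Each leader that is open at the start of a round is charged at most $42R$ in that round. At least one of them differs from $x_n$, so we can drop the charge to $x_n$ by doubling the others. By Lemma 4.1, a candidate $v$ is charged only in rounds with $R<6r(v)$. Successive radii grow by a factor of six, so the total cost is at most
$$84\sum_{v\ne x_n}\frac65\cdot6\,r(v)\le605\,W.\qquad∎$$
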